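\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DE}{\mathcal{D}'_{E'_{\ast}}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Determining families of test functions]{Determining families of test functions for translation-invariant distribution spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46F05, 46F10. Secondary 46E10, 42A85, 46H25}
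\keywords{Translation-invariant Banach spaces of distributions; Structural theorems; Wiener Tauberian theorems; Beurling algebras; Montel spaces}

\begin{abstract}
Let $E$ be a translation-invariant Banach space of tempered distributions. By a theorem of Dimovski, Pilipovi\'c and Vindas, a distribution $f$ belongs to $\DE$ as soon as $f\ast\psi\in E'$ for every test function $\psi$. We find a necessary and sufficient condition on a family of test functions in order that it may replace all test functions in this theorem. The condition does not depend on $E$. We also solve the problem for the class of spaces with any prescribed, not necessarily polynomial, growth of the translation group. Finally, we show that $\D_E$ is never a Montel space.
\end{abstract}

\maketitle

\section{Introduction}

The global behavior of a distribution is commonly measured through its convolutions with test functions. The model result is Schwartz' description of $\D'_{L^p}$ \cite{S}. Dimovski, Pilipovi\'c and Vindas extended it to every translation-invariant Banach space of tempered distributions $E$. Their structural theorem \cite[Thm.~3]{DPV} says that $f\in\D'(\R^n)$ belongs to $\DE=(\D_E)'$ if and only if
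\begin{equation}\label{test}
f\ast\psi\in E'\qquad\mbox{for all }\psi\in\Psi,
\end{equation}
with $\Psi=\D(\R^n)$, and that $f$ is then a finite sum of derivatives of continuous functions from $E'_\ast$.

This result has been developed in several directions. There are versions for ultradistributions \cite{DPPV,N} and, under modulation invariance, sequence space representations \cite{DN}. Debrouwere observed that polynomial growth of the translation group is not needed for it \cite[Rem.~5.3]{D}. One may also test with the dilates of a single kernel, provided that a polynomial bound in the dilation parameter is assumed. This is the subject of the heat kernel characterization in \cite{DPV2}, and of the class estimates of Drozhzhinov and Zav'yalov \cite{DZ} and of Pilipovi\'c and Vindas \cite{PV}.

The present article reduces the hypothesis of the structural theorem as far as possible. We determine all sets $\Psi\subseteq\D(\R^n)$ for which (\ref{test}) implies $f\in\DE$. No structure is imposed on $\Psi$, no estimate on the norms $\|f\ast\psi\|_{E'}$, and no growth on $f$. The answer (Theorem \ref{th1}) is the same for all translation-invariant Banach spaces of tempered distributions: the translates of $\Psi$ must span a dense subspace of $\D(\R^n)$, and
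\begin{equation}\tag{W}\label{W}
\mbox{for each sequence }(\xi_k)\subset\R^n\mbox{ there is }\psi\in\Psi\mbox{ with }\ \sup_{k\geq1}\,(2+|\xi_k|)^k|\hat\psi(\xi_k)|=\infty .
\end{equation}
For constant sequences, (\ref{W}) is Wiener's condition that the $\hat\psi$ have no common zero \cite{Wi}. In contrast with Wiener's theorem, no Tauberian condition on $f$ is required. To our knowledge the result is new even for $\D'_{L^p}$.

Theorem \ref{th2} gives the corresponding necessary and sufficient condition for the class of all $E$ whose translation group is dominated by an arbitrary submultiplicative weight. Complex frequencies then intervene, and the relevant ones are selected by a weighted distance from the origin to infinity. For finitely many convolution operators, our criteria are related to H\"ormander's theorem on generators \cite{H67}, to deconvolution \cite{BY}, and to Pahk's work on hypoellipticity in $\D'_{L^\infty}$ \cite{P}.

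We also answer the question, raised in \cite[Rem.~6]{DPV}, of whether $\D_E$ can be Montel. This was excluded there for bounded translation groups, and in \cite{D} for solid $E$, where a negative answer was expected in general. Theorem \ref{th3} confirms that expectation.

The plan is as follows. Section \ref{division} solves a division problem in weighted measure algebras. Its method comes from Waelbroeck's functional calculus \cite{Wa} and the weighted formulas of Berndtsson and Andersson \cite{BA}. The two criteria are proved in Section \ref{main}, where necessity rests on a quantitative form of Weyl's singular sequences. Section \ref{examples} contains examples, and Section \ref{montel} treats the Montel problem.

\section{Notation}\label{notation}

All spaces are complex, and we abbreviate $\D=\D(\R^n)$ and $\mathcal S=\mathcal S(\R^n)$. Put $p_m(\varphi)=\max_{|\alpha|\le m}\|\varphi^{(\alpha)}\|_\infty$ and $q_m(\varphi)=\max_{|\alpha|\le m}\|(1+|\cdot|)^m\varphi^{(\alpha)}\|_\infty$. We write $T_hg=g(\cdot+h)$, $\check g=g(-\,\cdot)$, $\varphi_\varepsilon=\varepsilon^{-n}\varphi(\cdot/\varepsilon)$, and
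$$
\hat\psi(\zeta)=\int_{\R^n}\psi(x)e^{-i\zeta\cdot x}dx,\qquad \la\zeta=2+|\zeta|,\qquad\zeta\in\C^n .
$$

Throughout, $E$ is a \emph{translation-invariant Banach space of distributions}. This means that $\D\to E\to\D'$ are continuous dense inclusions and that $T_hE\subseteq E$ for all $h$. The translations then form a $C_0$-group on $E$ \cite[Sect.~5]{D}, with growth function $\omega_E(h)=\|T_{-h}\|_{L(E)}$. We call $E$ \emph{tempered} if $\omega_E$ is polynomially bounded. This is the class studied in \cite{DPV}; for it, $\mathcal S$ is continuously contained in both $E$ and $E'$ \cite[Thm.~1, Prop.~2]{DPV}.

The Fr\'echet space $\D_E$ consists of the distributions all of whose derivatives lie in $E$. Its dual is $\DE$, and $E'_\ast=L^1_{\check\omega_E}\ast E'$. Regularization shows that $\D$ is dense in $\D_E$. By the Hahn--Banach theorem, $\DE$ is thus the space of finite sums of derivatives of elements of $E'$. In particular, $f\ast\varphi\in E'$ whenever $f\in\DE$ and $\varphi\in\D$.

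Families $\Psi\subseteq\D$ are always non-empty. We call $\Psi$ \emph{total} if $h=0$ is the only $h\in\D'$ with $h\ast\psi=0$ for all $\psi\in\Psi$. Equivalently, the translates of $\Psi$ span a dense subspace of $\D$.

\section{On a division problem in weighted measure algebras}\label{division}

A \emph{weight} is a locally bounded Borel function $\omega:\R^n\to(0,\infty)$ with $\omega(0)=1$ and $\omega(x+y)\le\omega(x)\omega(y)$. Every $\omega_E$ is a weight. Fix a weight $\omega$, and constants $M\geq 1$ and $a\ge0$ such that $\omega(x)\le Me^{a|x|}$.

Let $\M$ be the unital convolution algebra of complex measures with $\|\mu\|=\int\check\omega\,d|\mu|<\infty$. If $\omega_E\le C\omega$, then $E'$ is a Banach $\M$-module, with
$$
\la{\mu\ast g,\phi}=\int\la{g,T_y\phi}\,d\mu(y),\qquad \|\mu\ast g\|_{E'}\le C\|\mu\|\,\|g\|_{E'} .
$$
The function $\lim_{t\to\infty}t^{-1}\log\check\omega(tx)$ is sublinear and at most $\log\check\omega(x)$. So there is $\theta\in\R^n$ with $e^{\theta\cdot x}\le\check\omega(x)$, and necessarily $|\theta|\le a$. The maps $\mu\mapsto\hat\mu(z)$, $\im z=\theta$, are characters which separate the points of $\M$.

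Set $P=(a+4)^2-\Delta$, and let $J_l$ be the Bessel kernel with Fourier transform
$$
F_l(\zeta)=\bigl((a+4)^2+\zeta\cdot\zeta\bigr)^{-l},\qquad|\im\zeta|<a+4 .
$$
Then $P^lJ_l=\delta$ and $e^{b|x|}J_l\in L^1$ for $b<a+4$. Hence $J_l\in L^1_{\check\omega}$, and $P^l(J_l\ast g)=g$ for $g\in E'$ if $\omega_E\le C\omega$. Moreover, $F_l=O(\la\zeta^{-2l})$ on $|\im\zeta|\le a+3$.

\begin{definition}
For $\eta\in\R^n$ put
$$
d_\eta(x)=\inf_\Gamma\int_\Gamma\omega(y)e^{\eta\cdot y}|dy|,\qquad\gamma(\eta)=\liminf_{|x|\to\infty}d_\eta(x),
$$
where $\Gamma$ runs over the polygonal paths from $0$ to $x$. A family $\Psi\subseteq\D$ satisfies $(\mathrm W_\omega)$ if, for each sequence $(\zeta_k)_{k\ge1}\subset\C^n$ such that
\begin{equation}\label{adm}
\gamma(\im\zeta_k)\ge\la{\zeta_k}^k,\qquad k\ge1,
\end{equation}
there is $\psi\in\Psi$ with $\sup_k\la{\zeta_k}^k|\hat\psi(\zeta_k)|=\infty$.
\end{definition}

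Integration along the ray through $-\eta$ gives
\begin{equation}\label{ray}
\gamma(\eta)\le M/(|\eta|-a),\qquad|\eta|>a,
\end{equation}
so sequences satisfying (\ref{adm}) have bounded imaginary parts. For a radial weight $\omega(x)=w(|x|)$ this ray is optimal, and
\begin{equation}\label{radial}
\gamma(\eta)=\int_0^\infty w(t)e^{-|\eta|t}dt .
\end{equation}

We need the following case of the weighted Cauchy--Fantappi\`e formula \cite{BA,Wa}. Since our domain is unbounded, we include a proof. Here $\bar\partial_s=\partial/\partial\bar\zeta_s$, and $dV$ is Lebesgue measure on $\C^n$.

\begin{lemma}\label{CF}
Let $|\im z|\le a$ and $L\geq0$. Let $q\in C^\infty(\C^n,\C^n)$ satisfy $|q|+|\bar\partial q|=O(\la\zeta^L)$, and suppose that $y(\zeta)=1-(\zeta-z)\cdot q(\zeta)$ vanishes for $|\im\zeta|\ge a+2$. If $2l>(n+1)(L+1)$, then
$$
F_l(z)=\frac{(n+1)!}{\pi^n}\int F_l\;y\,\det(\bar\partial_sq_r)_{r,s=1}^n\,dV .
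$$
\end{lemma}

\begin{proof}
We first show that the integral does not depend on $q$. Let $q$ and $q+v$ both satisfy the hypotheses. Write $w=\zeta-z$, and let $y$ and $H=(\bar\partial_s(q_r+tv_r))$ now correspond to $q+tv$, $0\le t\le1$. The cofactors $C_{rs}$ of $H$ satisfy the Piola identity $\sum_s\bar\partial_sC_{rs}=0$. From $\bar\partial_sy=-\sum_rw_rH_{rs}$ we get $\sum_sC_{rs}\bar\partial_sy=-w_r\det H$. Therefore
$$
\partial_t(y\det H)=-(w\cdot v)\det H+y\sum_{r,s}C_{rs}\bar\partial_sv_r=\sum_s\bar\partial_s\Bigl(y\sum_rC_{rs}v_r\Bigr).
$$
After multiplication by the holomorphic function $F_l$, the right side is an integrable divergence of an integrable field supported in $|\im\zeta|\le a+2$. Its integral is thus zero.

Now take $q=\bar w\,\sigma(u)/u$, where $u=|w|^2$ and $\sigma$ is smooth, equal to $0$ near $0$ and to $1$ for $u\ge1$. Then $y=1-\sigma$ and $\det(\bar\partial_sq_r)=u^{1-n}\sigma^{n-1}\sigma'$. By the mean value property, the integral equals
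$$
F_l(z)\,\frac{\pi^n}{(n-1)!}\int_0^1(1-\sigma)\sigma^{n-1}\sigma'\,du=\frac{\pi^n}{(n+1)!}F_l(z).\qedhere
$$
\end{proof}

The main result of this section writes a Bessel kernel in terms of $\Psi$, with coefficients that are summable against any prescribed cost function.

\begin{proposition}\label{div}
Let $\Psi$ satisfy $(\mathrm W_\omega)$ and let $c:\Psi\to(0,\infty)$ be any function. There are $l\in\mathbb N$, $\psi_j\in\Psi$ and $\mu_j\in\M$ such that
$$
\sum_j\bigl(c(\psi_j)+\|\psi_j\|\bigr)\|\mu_j\|<\infty\qquad\mbox{and}\qquad J_l=\sum_j\mu_j\ast\psi_j .
$$
\end{proposition}

\begin{proof}
Enlarging $c$, we may assume that $c(\psi)\ge M\int|\psi(x)|e^{(a+2)|x|}dx\ge\|\psi\|$.

\emph{Step 1.} There is $N\in\mathbb N$ such that each $p\in\C^n$ satisfies one of the following:
\begin{itemize}
\item[(A)] $\gamma(\im p)<\la p^N$;
\item[(B)] $|\hat\psi(p)|\ge c(\psi)\la p^{-N}$ for some $\psi\in\Psi$.
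\end{itemize}
Otherwise we could choose, for each $k$, a point $\zeta_k$ at which both fail with $N=k$, and this sequence would violate $(\mathrm W_\omega)$. We increase $N$ so that $2^N>M$. By (\ref{ray}), (A) then holds whenever $|\im p|>a+1$.

\emph{Step 2.} For each $p$ we construct $Q^p_1,\dots,Q^p_n\in\M$, $\psi^p\in\Psi$ and $b^p\in\C$, with $b^p=0$ if (A) holds, such that
\begin{gather}
\sum_r(p_r-z_r)\hat Q_r^p(z)+b^p\hat\psi^p(z)=1\qquad(\im z=\theta),\label{loc}\\
\|Q_r^p\|\le2\la p^N,\qquad|b^p|\,c(\psi^p)\le\la p^N.\label{locb}
\end{gather}
Write $\eta=\im p$. To a polygonal path $\Gamma$ from $0$ to $x$ we associate the measures $\nu_r^\Gamma:\phi\mapsto-i\int_\Gamma\phi(y)e^{ip\cdot y}dy_r$. They satisfy
\begin{equation}\label{path}
\sum_r(p_r-z_r)\hat\nu_r^\Gamma(z)=1-e^{i(p-z)\cdot x},\qquad\|\nu_r^\Gamma\|\le\int_\Gamma\check\omega(y)e^{-\eta\cdot y}|dy| .
\end{equation}

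Suppose (A) holds. Reflecting a path from the definition of $\gamma$, we find a path starting at $0$, of Euclidean length greater than $2\la p^N$, on which the integral in (\ref{path}) is less than $\la p^N$. The integrand is then less than $1/2$ at some point $x$ of the path. Let $\Gamma$ be the part of the path up to $x$. Since $\|e^{ip\cdot x}\delta_x\|<1/2$, we can take $Q_r^p=\nu_r^\Gamma\ast(\delta-e^{ip\cdot x}\delta_x)^{-1}$, $b^p=0$, and any $\psi^p$.

Suppose (A) fails. Then $|\eta|\le a+1$, and we choose $\psi^p=\psi$ as in (B). Using straight segments, set $\nu_r=\int\psi(x)e^{-ip\cdot x}\nu_r^{[0,x]}dx$. By (\ref{path}), $\sum_r(p_r-z_r)\hat\nu_r(z)=\hat\psi(p)-\hat\psi(z)$ and
$$
\|\nu_r\|\le\int_{\R^n}|\psi(x)|\,|x|\int_0^1\check\omega(tx)e^{(1-t)\eta\cdot x}dt\,dx\le c(\psi).
$$
We take $b^p=1/\hat\psi(p)$ and $Q_r^p=b^p\nu_r$.

\emph{Step 3.} Let $B_p\subset\C^n$ be the open ball with center $p$ and radius $\la p^{-N}/(4n)$. By (\ref{locb}),
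$$
R^p(\zeta)=\Bigl(\delta+\sum_r(\zeta_r-p_r)Q_r^p\Bigr)^{-1}
$$
is a holomorphic $\M$-valued function on $B_p$, with $\|R^p(\zeta)\|\le2$. The radii vary slowly with $p$. Hence \cite[Thm.~1.4.10]{H} there are points $p^j$ and a locally finite partition of unity $0\le\chi_j\in\D(B_{p^j})$ on $\C^n$ with $\sum_j|\nabla\chi_j(\zeta)|=O(\la\zeta^N)$. Put $\psi_j=\psi^{p^j}$ and
$$
Q_r(\zeta)=\sum_j\chi_j(\zeta)\,Q_r^{p^j}\ast R^{p^j}(\zeta),\qquad\beta_j(\zeta)=\chi_j(\zeta)\,b^{p^j}R^{p^j}(\zeta).
$$
These functions are smooth, every $\beta_j$ vanishes for $|\im\zeta|\ge a+2$, and
$$
\|Q_r(\zeta)\|+\|\bar\partial_sQ_r(\zeta)\|=O(\la\zeta^{2N}),\qquad\sum_jc(\psi_j)\|\beta_j(\zeta)\|=O(\la\zeta^N).
$$
Furthermore, (\ref{loc}) gives
\begin{equation}\label{glob}
1-\sum_r(\zeta_r-z_r)\widehat{Q_r(\zeta)}(z)=\sum_j\widehat{\beta_j(\zeta)}(z)\,\hat\psi_j(z)\qquad(\im z=\theta).
\end{equation}
Choose $2l>(n+1)(2N+1)$ and define the Bochner integrals
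$$
\mu_j=\frac{(n+1)!}{\pi^n}\int F_l(\zeta)\,\beta_j(\zeta)\ast\det\bigl(\bar\partial_sQ_r(\zeta)\bigr)\,dV(\zeta),
$$
the determinant being computed in the commutative algebra $\M$. The bounds above yield $\sum_jc(\psi_j)\|\mu_j\|<\infty$. Fix $z$ with $\im z=\theta$ and apply Lemma \ref{CF} to $q_r(\zeta)=\widehat{Q_r(\zeta)}(z)$. In view of (\ref{glob}), it gives $\sum_j\hat\mu_j(z)\hat\psi_j(z)=F_l(z)$. Thus $\sum_j\mu_j\ast\psi_j=J_l$.
\end{proof}

\section{Determining families}\label{main}

\begin{definition}
A family $\Psi\subseteq\D$ is \emph{determining for $E$} if every $f\in\D'$ that satisfies (\ref{test}) belongs to $\DE$.
\end{definition}

\subsection{General results}
We start with the consequences of the division formula.

\begin{proposition}\label{suff}
Suppose that $\omega_E\le C\omega$ and that $\Psi$ satisfies $(\mathrm W_\omega)$. Every $f\in\D'$ satisfying (\ref{test}) can be written as
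\begin{equation}\label{rep}
f=P^lg+h,\qquad\mbox{where } l\in\mathbb N,\ g\in E'_\ast,\ \mbox{and }h\ast\psi=0\mbox{ for all }\psi\in\Psi .
\end{equation}
Moreover, $\Psi$ is determining for $E$ if and only if it is total.
\end{proposition}

\begin{proof}
Apply Proposition \ref{div} with $c(\psi)=1+\|f\ast\psi\|_{E'}$. The series $g_0=\sum_j\mu_j\ast(f\ast\psi_j)$ converges in $E'$. For $\psi\in\Psi$,
$$
g_0\ast\psi=\sum_j\mu_j\ast\psi_j\ast(f\ast\psi)=J_l\ast(f\ast\psi).
$$
So $h=f-P^lg_0$ is annihilated by $\Psi$. Since $g_0=P(J_1\ast g_0)$ and $J_1\ast g_0\in E'_\ast$, we obtain (\ref{rep}) with $l+1$ in place of $l$. In particular, $\Psi$ is determining if it is total.

Conversely, let $\Psi$ be determining and let $h$ be annihilated by $\Psi$. Then $h\in\DE$, so $u=h\ast\varphi\in E'$ for any $\varphi\in\D$. Proposition \ref{div} gives $J_l\ast u=\sum_j\mu_j\ast(\psi_j\ast u)=0$, whence $u=0$. Thus $h=0$.
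\end{proof}

The next lemma shows in particular that $\D$ satisfies (\ref{W}) and every $(\mathrm W_\omega)$.

\begin{lemma}\label{baire}
Let $V$ be a closed subspace of some $\D_K$ that contains $\varphi_\varepsilon$, $0<\varepsilon\le1$, for a test function with $\int\varphi=1$. Given $(\zeta_k)\subset\C^n$ and $N\geq0$, the functions $\psi\in V$ with $\sup_k\la{\zeta_k}^{k-N}|\hat\psi(\zeta_k)|<\infty$ form a meager subset of $V$.
\end{lemma}

\begin{proof}
Otherwise the Banach--Steinhaus theorem gives $C$ and $m$ such that $\la{\zeta_k}^{k-N}|\hat\psi(\zeta_k)|\le Cp_m(\psi)$ for all $\psi\in V$ and all $k$. Choose $\varepsilon_0\in(0,1]$ with $|\hat\varphi(\zeta)|\ge1/2$ for $|\zeta|\le\varepsilon_0$, and take $\psi=\varphi_\varepsilon$ with $\varepsilon=\varepsilon_0/\la{\zeta_k}$. We get $\la{\zeta_k}^{k-N}=O(\la{\zeta_k}^{n+m})$, which is impossible because $\la{\zeta_k}\ge2$.
\end{proof}

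Given $(\zeta_k)\subset\C^n$, write $A_k=\la{\zeta_k}^k$. A \emph{singular sequence} for $(\zeta_k)$ is a sequence of unit vectors $v_k\in E'$ such that, for each $\varphi\in\D$,
\begin{equation}\label{sing}
\sup_kA_k|\la{v_k,\varphi}|<\infty\qquad\mbox{and}\qquad\sup_kA_k\|\varphi\ast v_k-\hat\varphi(\zeta_k)v_k\|_{E'}<\infty .
\end{equation}

\begin{lemma}\label{nec}
Let $(v_k)$ be a singular sequence for $(\zeta_k)$, and suppose that $\sup_kA_k|\hat\psi(\zeta_k)|<\infty$ for every $\psi\in\Psi$. There is $\lambda\in\ell^1$ such that $f_\lambda=\sum_k\lambda_kA_kv_k$ satisfies (\ref{test}) but does not belong to $\DE$.
\end{lemma}

\begin{proof}
By (\ref{sing}), the series converges in $\D'$ for every $\lambda\in\ell^1$, and $\lambda\mapsto f_\lambda$ is weakly continuous. For $\psi\in\Psi$, the sequence $(A_k\psi\ast v_k)$ is bounded in $E'$. Hence every $f_\lambda$ satisfies (\ref{test}).

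Assume that all $f_\lambda$ lie in $\DE$, and let $\varphi\in\D$. The mapping $\lambda\mapsto f_\lambda\ast\varphi$ from $\ell^1$ to $E'$ has closed graph, so $\sup_kA_k\|\varphi\ast v_k\|_{E'}<\infty$. By (\ref{sing}), $\sup_kA_k|\hat\varphi(\zeta_k)|<\infty$. As $\varphi$ was arbitrary, this contradicts Lemma \ref{baire}.
\end{proof}

\subsection{Spaces of tempered distributions}
In a tempered space, every real frequency has approximate eigenvectors that are weakly small.

\begin{lemma}\label{weyl}
Let $E$ be tempered. Every sequence $(\xi_k)\subset\R^n$ has a singular sequence $(v_k)$ for which $(A_kv_k)$ is bounded in $\mathcal S'$.
\end{lemma}

\begin{proof}
Let $\omega_E(x)\le C(1+|x|)^\tau$ with $\tau\in\mathbb N$. Choose $m_0$ such that $\|\cdot\|_E\le Cq_{m_0}$ on $\mathcal S$. By the Arzel\`a--Ascoli theorem, $B=\{\varphi\in\mathcal S:q_{m_0+1}(\varphi)\le1\}$ is precompact in $E$. Fix $k$, and put $\xi=\xi_k$, $\varepsilon=1/A_k$ and $L_r=\partial_r-i\xi_r$. Let $\Phi\subset B$ be a finite $\varepsilon$-net of $B$ for the norm of $E$.

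Take $\chi\in\mathcal S$ with $\hat\chi=1$ on the unit ball. Let $0<t<1$, and let $g\in\mathcal S$ have $\supp\hat g\subset B(\xi,t)$. Then
$$
L^\alpha g=g\ast\bigl(e^{i\xi\cdot x}\,t^{n+|\alpha|}\chi^{(\alpha)}(tx)\bigr),\qquad\mbox{so}\qquad\|L^\alpha g\|_{E'}\le C_\alpha t^{|\alpha|-\tau}\|g\|_{E'} .
$$
Fix $t$ so small that $C_\alpha t\le\varepsilon^{\tau+1}$ for all $|\alpha|=\tau+1$. The admissible $g$ form an infinite-dimensional space. We may therefore choose $g\ne0$ with $\la{L^\beta g,\phi}=0$ for all $\phi\in\Phi$ and $|\beta|\le\tau$.

By the choice of $t$, the maximum of $\varepsilon^{-|\beta|}\|L^\beta g\|_{E'}$ over $|\beta|\le\tau+1$ is attained at some $\beta$ with $|\beta|\le\tau$. Put $v=v_k=L^\beta g/\|L^\beta g\|_{E'}$. Then $\|L_rv\|_{E'}\le\varepsilon$ for all $r$. Also $v$ annihilates $\Phi$, so $|\la{v,\varphi}|\le\varepsilon$ for $\varphi\in B$. Finally,
$$
e^{i\xi\cdot y}T_{-y}v-v=-\int_0^1e^{is\xi\cdot y}\,T_{-sy}\Bigl(\sum_ry_rL_rv\Bigr)ds ,
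$$
which gives $\|\varphi\ast v-\hat\varphi(\xi)v\|_{E'}\le Cn\varepsilon\int|\varphi(y)|(1+|y|)^{\tau+1}dy$.
\end{proof}

We arrive at our first main result. The choice $\Psi=\D$ gives back the implication $(ii)\Rightarrow(i)$ of \cite[Thm.~3]{DPV}.

\begin{theorem}\label{th1}
Let $E$ be a translation-invariant Banach space of tempered distributions and let $\Psi\subseteq\D$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\Psi$ is determining for $E$.
\item[$(ii)$] $\Psi$ is total and satisfies \emph{(\ref{W})}.
\item[$(iii)$] Every $f\in\D'$ satisfying (\ref{test}) has the form $f=(R^2-\Delta)^lg$ with $R>0$, $l\in\mathbb N$ and $g\in E'_\ast$.
\end{itemize}
Furthermore, \emph{(\ref{W})} alone is necessary and sufficient for every $f\in\mathcal S'$ satisfying (\ref{test}) to belong to $\DE$.
\end{theorem}

\begin{proof}
Take $\omega(x)=(1+|x|)^{m-1}$, with $m\in\mathbb N$ so large that $\omega_E\le C\omega$. We claim that (\ref{W}) implies $(\mathrm W_\omega)$. Suppose that $\zeta_k=\xi_k+i\eta_k$ satisfies (\ref{adm}) and that $\hat\psi(\zeta_k)=O(\la{\zeta_k}^{-k})$ for each $\psi\in\Psi$. The $\eta_k$ are bounded, so (\ref{radial}) gives $\gamma(\eta_k)\le C|\eta_k|^{-m}$. Hence $|\eta_k|=O(\la{\zeta_k}^{-k/m})$. Since $\nabla\hat\psi$ is bounded on horizontal strips, $\hat\psi(\xi_{mk})=O(\la{\xi_{mk}}^{-k})$ for each $\psi\in\Psi$. Thus (\ref{W}) fails for $(\xi_{mk})_k$, and the claim follows.

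Now $(ii)\Rightarrow(iii)$ follows from Proposition \ref{suff}, and $(iii)\Rightarrow(i)$ is clear. If (\ref{W}) fails, Lemmas \ref{nec} and \ref{weyl} produce $f\in\mathcal S'\setminus\DE$ satisfying (\ref{test}). So $(i)$ implies (\ref{W}), and then also totality, by Proposition \ref{suff}.

The same $f$ shows the necessity in the last assertion. For the sufficiency, note that $h$ in (\ref{rep}) is tempered when $f$ is, and that $\hat\psi\hat h=0$ for all $\psi\in\Psi$. By (\ref{W}), the $\hat\psi$ have no common real zero. Hence $h=0$.
\end{proof}

\subsection{Spaces of arbitrary growth}
We return to a general weight $\omega$. To show that $(\mathrm W_\omega)$ is sharp, we use a function that reproduces $\omega$ on larger and larger balls.

\begin{lemma}\label{rho}
There are a Borel function $\varrho>0$ with $\varrho(x+h)\le\varrho(x)\omega(h)$, points $x_j$ with $|x_j|\ge2j$, and constants $c_j,C_0>0$ such that
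\begin{equation}\label{copy}
C_0^{-1}c_j\,\omega(x)\le\varrho(x_j+x)\le c_j\,\omega(x),\qquad|x|\le j,\ j\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=(\omega\check\omega)^{1/2}$. If $s$ is bounded, take $\varrho=\omega$, any $x_j$ with $|x_j|\ge2j$, $c_j=\omega(x_j)$ and $C_0=\sup s^2$.

Suppose that $s$ is unbounded. We choose the $x_j$ inductively, and put
$$
c_j=\frac{\omega(x_j)}{s(x_j)}=\frac{s(x_j)}{\omega(-x_j)},\qquad\omega_j=c_j\,\omega(\cdot-x_j).
$$
By submultiplicativity there is $K$, depending only on $j$ and $x_1,\dots,x_{j-1}$, such that for all $i<j$ and any choice of $x_j$,
\begin{align*}
\omega_j&\le Kc_j, & \omega_i&\ge\omega(x_j)/K=c_js(x_j)/K &&\mbox{on }\overline B(x_j,j),\\
\omega_i&\le K, & \omega_j&\ge c_j\omega(-x_j)/K=s(x_j)/K &&\mbox{on }\overline B(x_i,i).
\end{align*}
Choose $x_j$ with $|x_j|\ge2j$ and $s(x_j)\ge K^2$. Then $\varrho=\inf_j\omega_j$ equals $\omega_j$ on $\overline B(x_j,j)$. It satisfies $\varrho(x+h)\le\varrho(x)\omega(h)$, and is therefore positive everywhere.
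\end{proof}

The space $L^1_\varrho$, normed by $\int|g|\varrho$, is a translation-invariant Banach space of distributions with growth function at most $\omega$. Its dual norm is $\|g/\varrho\|_\infty$.

\begin{theorem}\label{th2}
Let $\omega$ be any weight and let $\Psi\subseteq\D$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\Psi$ is determining for every $E$ with $\omega_E=O(\omega)$.
\item[$(ii)$] $\Psi$ is determining for $L^1_\varrho$.
\item[$(iii)$] $\Psi$ is total and satisfies $(\mathrm W_\omega)$.
\end{itemize}
In this case, if $\omega_E=O(\omega)$, every $f\in\D'$ satisfying (\ref{test}) is of the form $P^lg$ with $g\in E'_\ast$.
\end{theorem}

\begin{proof}
Proposition \ref{suff} gives $(iii)\Rightarrow(i)$ and the last assertion, while $(i)\Rightarrow(ii)$ is trivial. For $(ii)\Rightarrow(iii)$, let $E=L^1_\varrho$. By Lemma \ref{nec} and Proposition \ref{suff}, it suffices to construct a singular sequence for each $(\zeta_k)$ satisfying (\ref{adm}).

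Write $\eta_k=\im\zeta_k$, and set
$$
u_k=\max\bigl(1-2d_{\eta_k}/A_k,\,0\bigr),\qquad w_k(x)=u_k(x)e^{i\zeta_k\cdot x}.
$$
We have $u_k(0)=1$, and $u_k$ has compact support because $\gamma(\eta_k)\ge A_k$. Estimating the weighted length of the segment from $x$ to $x-y$, we find
$$
|u_k(x-y)-u_k(x)|\le\frac{2M}{A_k}\,\omega(x)e^{\eta_k\cdot x}\,|y|\,e^{(a+|\eta_k|)|y|}.
$$
In particular, $u_k$ is continuous. As the $\eta_k$ are bounded, each $\varphi\in\D$ satisfies
\begin{equation}\label{err}
\begin{split}
|(\varphi\ast w_k)(x)-\hat\varphi(\zeta_k)w_k(x)|&=e^{-\eta_k\cdot x}\Bigl|\int\varphi(y)e^{-i\zeta_k\cdot y}\bigl(u_k(x-y)-u_k(x)\bigr)dy\Bigr|\\
&\le C_\varphi\,\omega(x)/A_k .
\end{split}
\end{equation}

Choose $j=j(k)>k$ with $\supp u_k\subset B(0,j-k)$, and put $\tilde v_k=c_jw_k(\cdot-x_j)$. Since $w_k$ is continuous and $w_k(0)=1$, (\ref{copy}) gives $\|\tilde v_k\|_{E'}\ge1/\sup_{|x|\le1}\omega(x)$. For $k$ so large that $\supp\varphi\subset B(0,k)$, the left side of (\ref{err}) vanishes outside $B(0,j)$. Then (\ref{copy}) yields
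$$
\|\varphi\ast\tilde v_k-\hat\varphi(\zeta_k)\tilde v_k\|_{E'}\le C_0C_\varphi/A_k .
$$
Finally, $\tilde v_k$ vanishes on $B(0,k)$, so $\la{\tilde v_k,\varphi}=0$ for large $k$. Thus $v_k=\tilde v_k/\|\tilde v_k\|_{E'}$ is a singular sequence.
\end{proof}

\section{Examples}\label{examples}

We first show that determining families are abundant, although they cannot be too regular.

\begin{corollary}
\begin{itemize}
\item[$(i)$] If $V$ is as in Lemma \ref{baire}, every non-meager subset of $V$ is determining for every $E$. One may take for $V$ the radial test functions supported in an arbitrarily small closed ball about the origin.
\item[$(ii)$] Let $E$ be tempered. No countable union of bounded subsets of $\D$ is determining for $E$. Neither is the set of all compactly supported Gevrey functions of all orders.
\end{itemize}
\end{corollary}

\begin{proof}
$(i)$ Such a set satisfies $(\mathrm W_{\omega_E})$ by Lemma \ref{baire}. If it annihilates $h$, then the closed subspace $\{\psi\in V:h\ast\psi=0\}$ is non-meager and so equals $V$. Hence $h=\lim_{\varepsilon\to0}h\ast\varphi_\varepsilon=0$, and Theorem \ref{th2} applies.

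$(ii)$ If $\Psi=\bigcup_jB_j$ with each $B_j$ bounded, choose $\xi_k$ so large that $|\hat\psi(\xi_k)|\le\la{\xi_k}^{-k}$ for $\psi\in B_1\cup\dots\cup B_k$. For Gevrey functions, $\hat\psi(\xi)=O(\exp(-\log^2\la\xi))$, and we take $|\xi_k|=e^k$. In both cases (\ref{W}) fails.
\end{proof}

Our next application concerns systems of convolution equations.

\begin{corollary}\label{sys}
Let $E$ be tempered and let $\mu_1,\dots,\mu_m\in\mathcal E'(\R^n)$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] If $f\in\D'$ and $\mu_j\ast f\in\DE$ for all $j$, then $f\in\DE$.
\item[$(ii)$] The system $\mu_1\ast h=\dots=\mu_m\ast h=0$ has only the solution $h=0$ in $\D'$, and there is $N$ such that $\sum_j|\hat\mu_j(\xi)|\ge\la\xi^{-N}$ for all $\xi\in\R^n$.
\end{itemize}
\end{corollary}

\begin{proof}
Statement $(i)$ says that $\Psi=\bigcup_j\mu_j\ast\D$ is determining, and the first half of $(ii)$ says that $\Psi$ is total. The lower bound implies (\ref{W}) by Lemma \ref{baire}. If it fails, points with $\sum_j|\hat\mu_j(\xi_k)|<\la{\xi_k}^{-k}$ violate (\ref{W}). Now apply Theorem \ref{th1}.
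\end{proof}

For instance, let $n=1$, let $\alpha>0$ be irrational, and let $b\in\R$. Consider $\mu_1=e^{bx}1_{[0,1]}$ and $\mu_2=e^{bx}1_{[0,\alpha]}$. If $h$ solves the homogeneous system, then $e^{-bx}h$ has periods $1$ and $\alpha$ and mean zero, so $h=0$.

When $b\ne0$, we have $|\hat\mu_1(\xi)|\ge|e^b-1|/|b-i\xi|$, and Corollary \ref{sys}$(i)$ always holds. When $b=0$, the moduli of the transforms are $2|\sin(\xi/2)/\xi|$ and $2|\sin(\alpha\xi/2)/\xi|$. Then $(i)$ holds exactly when $\alpha$ is not a Liouville number.

Multiplying by $e^{bx}$, we conclude that for $b\ne0$ and a Liouville number $\alpha$, the family $(\mu_1\ast\D)\cup(\mu_2\ast\D)$ is determining for all tempered spaces but not for $L^1_{e^{bx}}$. Complex frequencies are therefore unavoidable in Theorem \ref{th2}.

\section{Banach subspaces of $\D_E$ -- The Montel problem}\label{montel}

In this section no growth condition is imposed on $E$. Recall that an operator is strictly singular if it is not bounded below on any infinite-dimensional subspace. By a theorem of Kato, such an operator on a complex Banach space has countable spectrum \cite[Sect.~2.c]{LT}.

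\begin{theorem}\label{th3}
For every translation-invariant Banach space of distributions $E$, the space $\D_E$ contains an infinite-dimensional Banach space. In particular, $\D_E$ is not Montel.
\end{theorem}

\begin{proof}
Let $\varphi\in\D$ be real, even and non-zero, and define $S\in L(E)$ by $Sg=\varphi\ast g$. Let $\nu$ be the image of the measure $(2\pi)^{-n}|\hat\varphi(\xi)|^2d\xi$ under $\hat\varphi:\R^n\to\R$. It is a non-zero positive measure, supported in a compact interval $I$. It has no atoms, because $\hat\varphi$ is real analytic and non-constant.

We regard $\varphi$ as an element of both $E$ and $E'$. Plancherel's formula gives $\la{\varphi,S^k\varphi}=\int t^kd\nu(t)$ for all $k\geq 0$. Thus, for large $|z|$,
\begin{equation}\label{res}
\la{\varphi,(z-S)^{-1}\varphi}=\int\frac{d\nu(t)}{z-t}.
\end{equation}
Assume that the spectrum $\Sigma$ of $S$ is countable. Then $\C\setminus(\Sigma\cup I)$ is connected, and (\ref{res}) holds on all of it. The Cauchy transform of $\nu$ therefore continues analytically across $\R\setminus\Sigma$. By the Stieltjes inversion formula, $\nu$ is concentrated on the countable set $\Sigma\cap\R$. This is impossible.

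So $S$ is not strictly singular. There are an infinite-dimensional closed subspace $Y\subseteq E$ and $C>0$ such that $\|g\|_E\le C\|Sg\|_E$ on $Y$. The space $S(Y)$ is closed in $E$, and
$$
\|(Sg)^{(\alpha)}\|_E=\|\varphi^{(\alpha)}\ast g\|_E\le C_\alpha\|Sg\|_E,\qquad g\in Y .
$$
Hence $S(Y)\subset\D_E$, and $\D_E$ induces on $S(Y)$ the norm topology of $E$.
\end{proof}

We close with a remark on the scope of our criteria.

\begin{remark}
Theorem \ref{th1} concerns each tempered space separately, whereas Theorem \ref{th2} concerns a class of spaces. For a single non-tempered $E$, totality together with $(\mathrm W_{\omega_E})$ is sufficient but need not be necessary. In fact, no criterion that depends only on $\omega_E$ can exist in this generality.

To see this, let $n=1$ and $\Psi=\{\varphi':\varphi\in\D\}$. The spaces $L^1_{e^{|x|}}$ and $L^1_{e^{-|x|}}$ both have growth function $e^{|h|}$. The family $\Psi$ is determining for the first one, since $(f\ast\varphi)'=O(e^{|x|})$ implies $f\ast\varphi=O(e^{|x|})$. It is not determining for the second, as $f=1$ shows. We leave open the description of the determining families of an individual non-tempered space in terms of finer invariants.
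\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} C. A. Berenstein, A. Yger, \emph{Le probl\`eme de la d\'econvolution}, J. Funct. Anal. 54 (1983), 113--160.

\bibitem{BA} B. Berndtsson, M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), 91--110.

\bibitem{D} A. Debrouwere, \emph{Quasinormable $C_0$-groups and translation-invariant Fr\'echet spaces of type $\mathcal D_E$}, arXiv:1901.10041.

\bibitem{DN} A. Debrouwere, L. Neyt, \emph{Sequence space representations for translation-modulation invariant function and distribution spaces}, arXiv:2111.00334.

\bibitem{DPPV} P. Dimovski, S. Pilipovi\'c, B. Prangoski, J. Vindas, \emph{Convolution of ultradistributions and ultradistribution spaces associated to translation-invariant Banach spaces}, arXiv:1409.4249.

\bibitem{DPV} P. Dimovski, S. Pilipovi\'c, J. Vindas, \emph{New distribution spaces associated to translation-invariant Banach spaces}, Monatsh. Math. 177 (2015), 495--515; arXiv:1310.4047.

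\bibitem{DPV2} P. Dimovski, S. Pilipovi\'c, J. Vindas, \emph{Boundary values of holomorphic functions and heat kernel method in translation-invariant distribution spaces}, arXiv:1409.0197.

\bibitem{DZ} Yu. N. Drozhzhinov, B. I. Zav'yalov, \emph{Multidimensional Tauberian theorems for Banach-space valued generalized functions}, Sb. Math. 194 (2003), 1599--1646.

\bibitem{H67} L. H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967), 943--949.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach spaces I}, Springer, Berlin, 1977.

\bibitem{N} L. Neyt, \emph{Convolutors of translation-modulation invariant Banach spaces of ultradistributions}, arXiv:2106.01244.

\bibitem{P} D. H. Pahk, \emph{On the convolution equations in the space of distributions of $L^p$-growth}, Proc. Amer. Math. Soc. 94 (1985), 81--86.

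\bibitem{PV} S. Pilipovi\'c, J. Vindas, \emph{Tauberian class estimates for vector-valued distributions}, arXiv:1801.01537.

\bibitem{S} L. Schwartz, \emph{Th\'eorie des distributions}, Hermann, Paris, 1966.

\bibitem{Wa} L. Waelbroeck, \emph{\'Etude spectrale des alg\`ebres compl\`etes}, Acad. Roy. Belg. Cl. Sci. M\'em. 31 (1960).

\bibitem{Wi} N. Wiener, \emph{Tauberian theorems}, Ann. of Math. 33 (1932), 1--100.

\end{thebibliography}

\end{document}
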